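\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Completeness and subgroups of free topological groups\\ on uniform spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\xpm}{X^{\pm}}
\newcommand{\ypm}{Y^{\pm}}
\newcommand{\mcf}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We prove that the free topological group on a uniform space $X$ is Weil complete if and only if $X$ is complete. We also answer Nummela's question of whether the subgroup generated by a uniform subspace $Y$ is the free topological group on $Y$. This is true when $Y$ has a base of point-finite uniform covers, and false in general. As consequences, we identify the subgroup of a free Markov topological group generated by an arbitrary subspace of the basis, and we show that free products of topological groups do not preserve closed embeddings.
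\end{abstract}

\section{Introduction}
The Nielsen-Schreier theorem does not survive the passage to topological groups, even for closed subgroups \cite{Graev,HuntMorris}. Brazas \cite{Brazas} showed that it does survive for open subgroups, over an arbitrary space. Among subgroups which need not be open, the first to consider are those generated by a subset $Y$ of the basis $X$. Such a subgroup remembers the uniform structure that $Y$ inherits from $X$, so the natural setting is the free topological group $F(X)$ on a \textit{uniform} space, studied by Nummela \cite{Nummela} in 1982. Two basic questions about this group are whether it is complete when $X$ is, and whether the subgroup generated by $Y$ is $F(Y)$. We answer both.

\begin{theorem}\label{complete}
The free topological group on a uniform space $X$ is Weil complete if and only if $X$ is complete.
\end{theorem}

A uniform space has the \textit{Stone property} if every uniform cover has a point-finite uniform refinement.

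\begin{theorem}\label{subgroup}
\begin{enumerate}
\item If $Y$ is a uniform subspace of $X$ and $Y$ has the Stone property, then the canonical homomorphism $F(Y)\to F(X)$ is a topological embedding.
\item There is a complete uniform space $X$ with a closed subspace $Y$ for which $F(Y)\to F(X)$ is not a topological embedding. One may take $X=E\sqcup X_0$ and $Y=E\sqcup Y_0$, where $E$ is a Banach space and $X_0$ is the product of a discrete space and a Cantor cube.
\end{enumerate}
\end{theorem}

For the free topological group $F_M(X)$ of Markov \cite{Markov} on a Tychonoff space, both questions have a long history. Graev \cite{Graev} treated compact spaces, Nummela \cite{Nummela} and Pestov \cite{Pestov} treated dense subspaces, and Uspenskij \cite{Uspenskij} treated metrizable spaces. The abelian case is due to Tkachenko \cite{Tkachenko} and Uspenskij \cite{Uspenskij}. Finally, Sipacheva \cite{Sip00} proved that $F_M(X)$ is Weil complete whenever $X$ is Dieudonn\'e complete, and that $F_M(Y)\to F_M(X)$ is an embedding exactly when bounded continuous pseudometrics extend from $Y$ to $X$. Accounts of this work can be found in \cite{AT,Sip05}.

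Sipacheva's theorems are the closest predecessors of ours. They correspond to the case of Theorems \ref{complete} and \ref{subgroup}(1) in which the uniformities are fine, and our arguments give short new proofs of them. Nummela's embedding question for general uniform spaces is recalled in the recent preprint \cite{Vector}, where both questions are answered positively for free topological \textit{vector spaces}. Theorem \ref{subgroup} shows that groups behave differently, and ties the difference to the failure of the uniform analogue of paracompactness, discovered by Pelant \cite{Pelant} and Shchepin \cite{Shchepin}. Our counterexample is not metrizable, and we do not know whether a metrizable one exists.

A small element of $F(X)$ is a product of conjugates $gxy^{-1}g^{-1}$, where the required closeness of $x$ and $y$ depends on $g$ in an arbitrary way. The difficulty is to keep track of the conjugators $g$ through cancellation. Graev's method of pairing letters \cite{Graev} applies when there is no dependence on $g$, and Sipacheva \cite{Sip00} extends it by building explicit seminorms from nested pairings and partitions of unity. Uniform spaces need not have suitable partitions of unity. We instead draw a given product in the plane, as one does with van Kampen diagrams, and read off a pairing together with a small amount of information about each conjugator. For completeness, we apply this to the free group on the edges of the Cayley tree and obtain an approximate form of Britton's lemma for HNN extensions \cite{LS}.

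Section \ref{secfree} fixes notation and derives some consequences of the two theorems. Section \ref{secpairings} contains the combinatorial lemma on pairings and the analogue of Britton's lemma. Theorem \ref{complete} is proved in Section \ref{seccauchy} and Theorem \ref{subgroup} in Section \ref{seccovers}.

\section{Free topological groups}\label{secfree}
All uniform spaces are Hausdorff, and $1$ denotes the identity of a group. A topological group is \textit{Weil complete} if it is complete in its left uniformity.

\begin{definition}
The \textit{free topological group} $F(X)$ on a uniform space $X$ is the free group on the set $X$, with the finest group topology for which the inclusion of $X$ is uniformly continuous with respect to the two-sided uniformity.
\end{definition}

The group $F(X)$ is Hausdorff, and every uniformly continuous map from $X$ to a topological group with its two-sided uniformity extends to a continuous homomorphism on $F(X)$ \cite{Nummela}. If a Tychonoff space $X$ is given its fine uniformity, generated by all continuous pseudometrics, then $F(X)=F_M(X)$.

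Let $\xpm=X\sqcup X^{-1}$ be the uniform sum of two copies of $X$. Its elements are called \textit{letters}, and $|g|$ is the length of the reduced word of $g\in F(X)$. The uniform continuity in the definition says that $xy^{-1}\to1$ as $(x,y)$ runs through the filter of entourages of $\xpm$.

A \textit{seminorm} on a group is a function $N$ to $[0,\infty)$ with $N(1)=0$, $N(u^{-1})=N(u)$, and $N(uv)\le N(u)+N(v)$. Every neighborhood of $1$ in a topological group contains $\{u\mid N(u)<1\}$ for some continuous seminorm $N$ \cite[Section 3.3]{AT}.

\begin{lemma}\label{criterion}
A seminorm $N$ on $F(X)$ is continuous if and only if, for each $g\in F(X)$, the pseudometric $(x,y)\mapsto N(gxy^{-1}g^{-1})$ on $\xpm$ is uniformly continuous.
\end{lemma}
\begin{proof}
Necessity follows from the continuity of conjugation. Conversely, the seminorms $u\mapsto N(gug^{-1})$, $g\in F(X)$, define a group topology. By hypothesis, the inclusion of $X$ is uniformly continuous for this topology, which is therefore coarser than that of $F(X)$.
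\end{proof}

Call a pseudometric $d$ on $\xpm$ \textit{admissible} if it is uniformly continuous, bounded by $1$, and satisfies $d(x^{-1},y^{-1})=d(x,y)$. Every entourage of $\xpm$ contains $\{(x,y)\mid d(x,y)<1\}$ for some admissible $d$. The following way of producing neighborhoods is familiar from the topological case \cite{Sip05}.

\begin{definition}
A \textit{factorization} of $u\in F(X)$ is an expression
\begin{equation}\label{fact}
u=\prod_{j=1}^{m}g_jx_jy_j^{-1}g_j^{-1},\qquad m\ge0,\quad g_j\in F(X),\quad x_j,y_j\in\xpm.
\end{equation}
A \textit{weight system} on $X$ is a family $(d_g)_{g\in F(X)}$ of admissible pseudometrics. The \textit{cost} of the factorization (\ref{fact}) is $\sum_jd_{g_j}(x_j,y_j)$.
\end{definition}

\begin{lemma}\label{weights}
For any weight system and any $\epsilon>0$, the elements having a factorization of cost less than $\epsilon$ form a neighborhood of $1$ in $F(X)$.
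\end{lemma}
\begin{proof}
Let $N(u)$ be the infimum of $1$ and the costs of all factorizations of $u$. This is a seminorm with $N(gxy^{-1}g^{-1})\le d_g(x,y)$, so it is continuous by Lemma \ref{criterion}.
\end{proof}

\begin{example}\label{stone}
The Stone property passes to uniform subspaces. It holds for spaces with a base of uniform partitions. It holds for fine uniformities, since pseudometric spaces are paracompact \cite{Stone}. It also holds whenever every uniformly continuous pseudometric is separable. Indeed, if $(a_n)$ is dense for such a pseudometric, the sets $B(a_n,3r)\setminus\bigcup_{m<n}B(a_m,r)$ form a point-finite cover. The ball $B(a,r)$ lies in the $n$-th of them, where $n$ is least with $a_n\in B(a,2r)$.
\end{example}

Theorem \ref{subgroup}(1) therefore describes the subgroup of a free Markov topological group generated by any part of the basis.

\begin{corollary}
Let $Y$ be any subspace of a Tychonoff space $X$. The subgroup of $F_M(X)$ generated by $Y$ is the free topological group on $Y$ with the uniformity induced by the fine uniformity of $X$.
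\end{corollary}

\begin{corollary}
Every free topological group $F(X)$ has a Weil completion, namely the free topological group on the completion $\widehat X$ of $X$.
\end{corollary}
\begin{proof}
The inclusion of $X$ in the two-sided completion $G$ of $F(X)$ extends to $\widehat X$, and hence to a continuous homomorphism $F(\widehat X)\to G$. Thus $F(X)\to F(\widehat X)$ is an embedding, as observed in \cite{Nummela}. Its image is dense, and Theorem \ref{complete} applies to $\widehat X$.
\end{proof}

Let $G\ast H$ denote the free product of topological groups, that is, their coproduct. Versions of the Kurosh subgroup theorem are known for free products of $k_\omega$-groups \cite{BH,Nickolas}. For general topological groups, even a subgroup generated by closed subgroups of the factors can fail to have the free product topology.

\begin{corollary}
There are Weil complete groups $G,H$ and a closed subgroup $B$ of $H$ such that the canonical homomorphism $G\ast B\to G\ast H$ is not a topological embedding.
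\end{corollary}
\begin{proof}
In the notation of Theorem \ref{subgroup}(2), let $G=F(E)$, $H=F(X_0)$, and $B=F(Y_0)$. These groups are Weil complete by Theorem \ref{complete}. Since $Y_0$ has a base of uniform partitions, $B$ embeds in $H$ by Theorem \ref{subgroup}(1), and it is closed because it is complete. The universal properties give $G\ast B=F(Y)$ and $G\ast H=F(X)$.
\end{proof}

\begin{remark}
The free Graev topological group on a based uniform space $(X,\ast)$ is naturally a retract of $F(X)$, embedded by $x\mapsto x\ast^{-1}$. Hence it is Weil complete when $X$ is complete, and Theorem \ref{subgroup}(1) holds for it when $\ast\in Y$. Adding a uniformly isolated basepoint turns Theorem \ref{subgroup}(2) into a counterexample for Graev groups.
\end{remark}

\section{Pairings and cancellation}\label{secpairings}
We now turn to the proofs of Theorems \ref{complete} and \ref{subgroup}.

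\subsection{The pairing determined by a factorization}
This subsection is purely algebraic, and $X$ may be any set.

\begin{definition}
A \textit{pairing} of a word $w=w_1\cdots w_n$ is a partition of $\{1,\dots,n\}$ into two-element sets, called \textit{arcs}, such that no arcs $\{p,q\}$ and $\{p',q'\}$ satisfy $p<p'<q<q'$. The arc $\{p,q\}$ \textit{encloses} $\{p',q'\}$ if $p<p'<q'<q$.
\end{definition}

A word representing $1$ has a pairing in which paired letters are mutually inverse, obtained by recording a sequence of cancellations. For $g\in F(X)$, let $K(g)\subseteq\xpm$ be the finite set consisting of the letters of the reduced word of $g$ and their inverses.

\begin{lemma}\label{picture}
Let $w=w_1\cdots w_n$ be a word, not necessarily reduced, which represents an element with factorization (\ref{fact}). Then $w$ has a pairing with the following properties.
\begin{enumerate}
\item To each arc $A=\{p<q\}$ is attached a sequence of letters
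\[w_p=z_0,\ z_1,\ \dots,\ z_l=w_q^{-1}\qquad(l\ge0),\]
called its \emph{trace}. To each step $\{z_{i-1},z_i\}$ is attached an index $j$, said to \emph{belong} to $A$, such that the step equals $\{x_j,y_j\}$ or $\{x_j^{-1},y_j^{-1}\}$. No index is used twice, either in one trace or in different traces.
\item If $j$ belongs to an arc $B$, then at most $|g_j|$ arcs enclose $B$, and the trace of each of them contains a letter of $K(g_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the word on the right of (\ref{fact}), with each $g_j$ reduced and no further cancellation performed. Take a rectangle in the upper half-plane whose bottom side lies on the horizontal axis. Mark the letters of $W$ at equally spaced points along the top side, and those of $w$ along the bottom side, both from left to right. Since $Ww^{-1}$ represents $1$, the marked points can be joined in pairs by disjoint simple polygonal paths through the interior of the rectangle, in such a way that a path joins inverse letters if its ends are on the same side and equal letters otherwise.

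Above the rectangle, draw for each $j$ the $|g_j|+1$ concentric semicircles which join symmetrically placed letters of the subword $g_jx_jy_j^{-1}g_j^{-1}$. Call the innermost one $\Sigma_j$. It joins $x_j$ to $y_j^{-1}$, while each of the others joins a letter of $g_j$ to its inverse.

In the resulting picture, top points have degree two and bottom points have degree one. So the picture is a disjoint union of simple closed curves and simple curves with both ends on the axis. Curves of the second kind are disjoint and lie in a half-plane, so their ends define a pairing of $w$. Write $\gamma_A$ for the curve of the arc $A=\{p<q\}$.

1. Travel along $\gamma_A$ from $p$ to $q$. At a marked point labeled $z$, record $z$ if the point is passed upward and $z^{-1}$ if it is passed downward. The first record is $w_p$ and the last is $w_q^{-1}$. The record is unchanged by a passage through the rectangle, or along a semicircle other than the $\Sigma_j$. Along $\Sigma_j$ it goes from $x_j$ to $y_j$ or from $y_j^{-1}$ to $x_j^{-1}$. Take the passages along the $\Sigma_j$ as the steps of the trace. Each $\Sigma_j$ lies on only one curve and is traversed only once.

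2. Suppose $\Sigma_j\subseteq\gamma_B$ and $A$ encloses $B$. The curve $\gamma_A$ and the segment joining its ends bound a disk, whose interior contains $\gamma_B$ apart from its ends. The open ray going vertically upward from the top of $\Sigma_j$ must leave this disk, so it meets $\gamma_A$. But this ray meets the picture in exactly $|g_j|$ points, one on each of the other semicircles of the $j$-th factor. Hence there are at most $|g_j|$ such arcs $A$. Each $\gamma_A$ contains one of these semicircles, and the letter recorded along it lies in $K(g_j)$.
\end{proof}

Part 1 alone yields the following fact, which goes back to Graev \cite{Graev}. Part 2 will be used in Section \ref{seccovers}.

\begin{corollary}\label{graev}
Let $d$ be a pseudometric on $\xpm$ with $d(x^{-1},y^{-1})=d(x,y)$. If a nonempty word $w_1\cdots w_n$ represents an element with a factorization satisfying $\sum_jd(x_j,y_j)<1$, then $d(w_p,w_{p+1}^{-1})<1$ for some $p<n$.
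\end{corollary}
\begin{proof}
A shortest arc of the pairing has the form $\{p,p+1\}$. Apply the triangle inequality to its trace.
\end{proof}

\subsection{An approximate form of Britton's lemma}
Let $X$ again be a uniform space. If a word becomes trivial after small elements are inserted between its letters, then two consecutive letters approximately cancel. The inserted elements may be arbitrarily long.

\begin{lemma}\label{britton}
Let $U$ be a neighborhood of $1$ in $F(X)$, let $d$ be an admissible pseudometric, and let $n\ge1$. There is a neighborhood $W$ of $1$ such that, whenever
\[v_0z_1v_1\cdots z_nv_n=1\qquad(v_i\in W,\ z_i\in\xpm),\]
there is an index $1\le i<n$ with $z_iv_iz_{i+1}\in U$ and $d(z_i,z_{i+1}^{-1})<1$.
\end{lemma}
\begin{proof}
Choose a continuous seminorm $N$ with $\{N<1\}\subseteq U$. For $g\in F(X)$ and $z\in\xpm$, let $[g,z]$ be the oriented edge from $g$ to $gz$ in the Cayley tree. Let $\Phi$ be the abstract free group on the edges $[g,x]$, $x\in X$. Putting $[g,z]^{-1}=[gz,z^{-1}]$, we identify the letters of $\Phi$ with the oriented edges. The pseudometric
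\[D([g,z],[h,z'])=N(g^{-1}h)+N\bigl((gz)^{-1}hz'\bigr)+d(z,z')\]
on these letters is invariant under inversion and under left translation by $F(X)$.

For $\phi\in\Phi$, let $\|\phi\|\in[0,\infty]$ be the infimum of $\sum_jD(e_j,f_j)$ over all ways of writing $\phi$ as a product of conjugates of elements $e_jf_j^{-1}$, where $e_j,f_j$ are oriented edges. This function is symmetric, subadditive, and invariant under conjugation in $\Phi$.

Let $\theta(g,u)\in\Phi$ be the product of the edges along any walk from $g$ to $gu$ in the tree. Then $\theta(g,uv)=\theta(g,u)\theta(gu,v)$, and $\|\theta(g,u)\|$ is independent of $g$ by translation invariance. Hence
\[N'(u)=\min\{1,\|\theta(1,u)\|\}\]
is a seminorm on $F(X)$.

We check that $N'$ is continuous. Let $u=gxy^{-1}g^{-1}$ and $k=|g|+1$. Let $e_1,\dots,e_k$ be the edges of the walk which starts at $1$ and spells $g$ followed by $x$. Let $f_1,\dots,f_k$ be those of the walk which starts at $u$ and spells $g$ followed by $y$. Both walks end at $gx=ugy$, so $\theta(1,u)=e_1\cdots e_kf_k^{-1}\cdots f_1^{-1}$. Their other corresponding vertices are $h$ and $uh$, where $h$ runs through the prefixes of $g$, including $1$ and $g$. Repeated use of $e\phi f^{-1}=(e\phi e^{-1})(ef^{-1})$ gives
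\[N'(u)\le\sum_{i=1}^kD(e_i,f_i)\le d(x,y)+2\sum_hN\bigl((h^{-1}g)xy^{-1}(h^{-1}g)^{-1}\bigr).\]
For fixed $g$, the right side is a uniformly continuous pseudometric in $(x,y)$. So $N'$ is continuous by Lemma \ref{criterion}.

Put $W=\{N'<1/(n+1)\}$. Given a relation as in the statement, let $h_i=v_0z_1\cdots z_{i-1}v_{i-1}$ and $a_i=[h_i,z_i]$. Applying $\theta$ gives $\phi_0a_1\phi_1\cdots a_n\phi_n=1$ in $\Phi$, where $\|\phi_i\|=\|\theta(1,v_i)\|<1/(n+1)$. Thus $a_1\cdots a_n$ is a product of conjugates of the $\phi_i^{-1}$, and $\|a_1\cdots a_n\|<1$. By Corollary \ref{graev}, applied in $\Phi$, we have $D(a_i,a_{i+1}^{-1})<1$ for some $i$. Since $a_{i+1}^{-1}=[h_iz_iv_iz_{i+1},z_{i+1}^{-1}]$, this gives $N(z_iv_iz_{i+1})<1$ and $d(z_i,z_{i+1}^{-1})<1$.
\end{proof}

\section{Cauchy filters and a proof of Theorem \ref{complete}}\label{seccauchy}
\subsection{The rank of a Cauchy ultrafilter}
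A filter on $F(X)$ is \textit{left Cauchy} if, for every neighborhood $V$ of $1$, it has a member $A$ with $A^{-1}A\subseteq V$. For $n\ge0$ and a neighborhood $U$ of $1$, let
\[P_n(U)=\{v_0z_1v_1\cdots z_mv_m\mid 0\le m\le n,\ v_i\in U,\ z_i\in\xpm\}.\]

\begin{lemma}\label{rank}
If $\mcf$ is a left Cauchy ultrafilter on $F(X)$, there is an $n$ such that $P_n(U)\in\mcf$ for every neighborhood $U$ of $1$.
\end{lemma}
\begin{proof}
Otherwise, for each $k\ge1$ there is a neighborhood $U_k$ with $P_{4^k}(U_k)\notin\mcf$. Choose a continuous seminorm $N_k$ with $\{N_k<4^k\}\subseteq U_k$, and define
\[M_k(u)=\inf\Bigl\{m+\sum_{i=0}^mN_k(v_i)\ \Big|\ u=v_0z_1v_1\cdots z_mv_m,\ v_i\in F(X),\ z_i\in\xpm\Bigr\}.\]
This is a seminorm with $M_k(u)\le N_k(u)$ and $M_k(u)\le|u|$. In particular, it is continuous. Let $M=\sum_k2^{-k}M_k$. For fixed $g$ we have $M_k(gxy^{-1}g^{-1})\le2|g|+2$, so $M(gxy^{-1}g^{-1})$ is the sum of a uniformly convergent series of uniformly continuous pseudometrics. By Lemma \ref{criterion}, $M$ is continuous.

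Since $\mcf$ is left Cauchy, $M$ is bounded on some $A\in\mcf$. Choose $k$ with $M<2^k$ on $A$. Then $M_k<4^k$ on $A$, and so $A\subseteq P_{4^k}(U_k)$, a contradiction.
\end{proof}

We call the least such $n$ the \textit{rank} of $\mcf$.

\subsection{A proof of Theorem \ref{complete}}
\begin{proof}
Suppose $X$ is complete. It suffices to show that every left Cauchy ultrafilter $\mcf$ converges, and we use induction on its rank $n$. If $n=0$, then $\mcf$ converges to $1$. Let $n\ge1$. By minimality of $n$, there is a neighborhood $U_0$ of $1$ such that $C=F(X)\setminus P_{n-1}(U_0)$ belongs to $\mcf$.

For $A\in\mcf$ and a neighborhood $V\subseteq U_0$ of $1$, let $L(A,V)$ be the set of first letters $z_1$ of all expressions
\begin{equation}\label{expr}
w=v_0z_1v_1\cdots z_nv_n,\qquad w\in A\cap C,\quad v_i\in V,\quad z_i\in\xpm.
\end{equation}
Every element of the set $A\cap C\cap P_n(V)\in\mcf$ has such an expression. So the sets $L(A,V)$ are nonempty, and they form a filter base on $\xpm$.

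We claim that this filter base is Cauchy. Let $d$ be admissible. Choose a symmetric neighborhood $U$ of $1$ with $U^3\subseteq U_0$, and let $W$ be given by Lemma \ref{britton} for $U$, $d$, and $2n$. Choose a symmetric neighborhood $V$ with $V^2\subseteq W\cap U$, and $A\in\mcf$ with $A^{-1}A\subseteq V$. Take two expressions (\ref{expr}), for $w$ and $w'$, and put $v=(w')^{-1}w\in V$. The equation $w^{-1}w'v=1$ reads
\[v_n^{-1}z_n^{-1}\cdots v_1^{-1}z_1^{-1}\,(v_0^{-1}v_0')\,z_1'v_1'\cdots z_n'\,(v_n'v)=1.\]
All the elements between the $2n$ letters and at the ends lie in $W$, so Lemma \ref{britton} selects two consecutive letters. If both came from $w$, then $z_iv_iz_{i+1}\in U$ for some $i$. Then $v_{i-1}z_iv_iz_{i+1}v_{i+1}\in U_0$ and $w\in P_{n-2}(U_0)$, contrary to $w\in C$. For the same reason they cannot both come from $w'$. They are therefore $z_1^{-1}$ and $z_1'$, and we obtain $d(z_1,z_1')<1$. This proves the claim.

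Since $\xpm$ is complete, the filter base converges to a letter $z$. Let $O$ be any neighborhood of $1$, and choose a neighborhood $O_1$ with $O_1^3\subseteq O$. Choose $A$ and $V$ so small that $V$, $z^{-1}Vz$, and $z^{-1}L(A,V)$ all lie in $O_1$. For $w$ as in (\ref{expr}),
\[z^{-1}w=\bigl((z^{-1}v_0z)(z^{-1}z_1)v_1\bigr)z_2v_2\cdots z_nv_n\in P_{n-1}(O).\]
Thus the left Cauchy ultrafilter $z^{-1}\mcf$ has rank less than $n$. It converges by induction, and hence so does $\mcf$.

Conversely, suppose $F(X)$ is Weil complete. A Cauchy filter on $X$ converges to some $x\in\widehat X$. It also generates a left Cauchy filter on $F(X)$, which converges to some $w\in F(X)$. The inclusion $F(X)\to F(\widehat X)$ is continuous and $F(\widehat X)$ is Hausdorff, so $x=w$. Hence $x\in\widehat X\cap F(X)=X$.
\end{proof}

\section{Point-finite covers and a proof of Theorem \ref{subgroup}}\label{seccovers}
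The two parts of Theorem \ref{subgroup} depend on whether one can assign finite sets to points so that nearby points have a nearby element in common. We show first that the Stone property makes this possible, and then that it is impossible in a large Banach space.

\subsection{Finite choices}
\begin{lemma}\label{choice}
Let $Y$ be a uniform subspace of $X$ with the Stone property, and let $\rho$ be a uniformly continuous pseudometric on $\ypm$. There are an admissible pseudometric $\sigma$ on $\xpm$ and finite sets $S_k(z)\subseteq\ypm$, for $k\ge0$ and $z\in\xpm$, with the following property. For each $a\in\ypm$ and $k\ge0$ there is an $s\in\ypm$ such that
\begin{enumerate}
\item $s\in S_k(z)$ for all $z\in\xpm$ with $\sigma(a,z)<2^{-k}$,
\item $\rho(b,s)\le2^{-k}$ for all $b\in\ypm$ with $\sigma(a,b)<2^{-k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $k$, take a point-finite uniform cover $\mathcal C_k$ of $\ypm$ by nonempty sets of $\rho$-diameter at most $2^{-k}$, and choose a point $s_C$ in each $C\in\mathcal C_k$. Since $Y$ is a uniform subspace, there is an admissible $\sigma_k$ on $\xpm$ such that, for every $a\in\ypm$, the set $\{b\in\ypm\mid\sigma_k(a,b)<1\}$ lies in a member of $\mathcal C_k$.

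For $z\in\xpm$, put $B_k(z)=\{b\in\ypm\mid\sigma_k(z,b)<1/2\}$ and
\[S_k(z)=\{s_C\mid C\in\mathcal C_k,\ \emptyset\neq B_k(z)\subseteq C\}.\]
This set is finite because $\mathcal C_k$ is point-finite. The pseudometric $\sigma=\sup_k2^{-k}\min\{1,2\sigma_k\}$ is admissible.

Given $a$ and $k$, choose $C\in\mathcal C_k$ containing $\{b\in\ypm\mid\sigma_k(a,b)<1\}$, and let $s=s_C$. If $\sigma(a,z)<2^{-k}$, then $\sigma_k(a,z)<1/2$, so $a\in B_k(z)\subseteq C$. This proves 1. If moreover $z\in\ypm$, then $z\in C$, which proves 2.
\end{proof}

For the opposite statement we use the Erd\H{o}s--Rado theorem \cite{ER} in the following form. If $\kappa=\beth_\omega$ and $m$ is finite, then for every coloring of the $m$-element subsets of $\kappa$ with countably many colors, there is an infinite set all of whose $m$-element subsets have the same color. The use of partition theorems against point-finite covers follows Pelant and R\"odl \cite{PR}. Interlacing finite sets are also familiar from the work of Kalton \cite{Kalton}.

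\begin{lemma}\label{ramsey}
Let $E=\ell_\infty(\kappa)$, where $\kappa=\beth_\omega$. Suppose a finite set $S(a)\subseteq E$ is assigned to each $a\in E$, and let $\epsilon>0$. Then there are $a,b\in E$ with $\|a-b\|<\epsilon$ such that $\|a-c\|\ge1$ for all $c\in S(a)\cap S(b)$.
\end{lemma}
\begin{proof}
Fix $n>2/\epsilon$. For $\alpha=\{\alpha_1<\dots<\alpha_n\}\subseteq\kappa$, define $f_\alpha\in E$ by
\[f_\alpha(\xi)=\frac2n\,\bigl|\{l\mid\alpha_l\le\xi\}\bigr|.\]
Say that $\alpha$ \textit{interlaces} $\beta$ if $\alpha_1<\beta_1<\dots<\alpha_n<\beta_n$. In this case $\|f_\alpha-f_\beta\|=2/n<\epsilon$. List the elements of $S(f_\alpha)$ as $s_1(\alpha),s_2(\alpha),\dots$.

Suppose the conclusion fails. Then, whenever $\alpha$ interlaces $\beta$, there are $i,j$ with
\begin{equation}\label{color}
s_i(\alpha)=s_j(\beta)\quad\text{and}\quad\|f_\alpha-s_i(\alpha)\|<1.
\end{equation}
Each $2n$-element subset of $\kappa$ is uniquely the union of such a pair $\alpha,\beta$, and we color it by a corresponding $(i,j)$. By the Erd\H{o}s--Rado theorem, there are ordinals $\eta_0<\eta_1<\cdots$ and a single $(i,j)$ such that (\ref{color}) holds for all interlacing pairs drawn from these ordinals.

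Let $\alpha,\alpha'$ be $n$-element subsets of $\{\eta_0,\eta_2,\eta_4,\dots\}$ whose increasing enumerations differ in just one place, where $\alpha'$ is larger. Replace each element $\eta_{2t}$ of $\alpha'$ by $\eta_{2t+1}$ to obtain a set $\beta$. Both $\alpha$ and $\alpha'$ interlace $\beta$, so $s_i(\alpha)=s_j(\beta)=s_i(\alpha')$.

Raising the elements one at a time, starting with the largest, we see that $s_i$ takes the same value on $\mu=\{\eta_0,\eta_2,\dots,\eta_{2n-2}\}$ and $\nu=\{\eta_{2n},\eta_{2n+2},\dots,\eta_{4n-2}\}$. By (\ref{color}), this value is at distance less than $1$ from both $f_\mu$ and $f_\nu$. But $\|f_\mu-f_\nu\|=2$, a contradiction.
\end{proof}

\subsection{A proof of Theorem \ref{subgroup}}
\begin{proof}[Proof of part 1]
The homomorphism $F(Y)\to F(X)$ is continuous and injective. Let $N$ be a continuous seminorm on $F(Y)$. By Lemma \ref{weights}, it suffices to find a weight system on $X$ such that $N(u)<1$ for every $u\in F(Y)$ which has a factorization in $F(X)$ of cost less than $1/8$.

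For each $c\in F(Y)$, apply Lemma \ref{choice} to $\rho_c(a,b)=N(cab^{-1}c^{-1})$, and call the resulting pseudometric and finite sets $\sigma_c$ and $S_{c,k}(z)$. For finite $K\subseteq\xpm$, define pseudometrics $r^n_{K,c}$ on $\xpm$ recursively by $r^0_{K,c}=\sigma_c$ and
\begin{equation}\label{recursion}
r^{n+1}_{K,c}=\sup\Bigl(\{\sigma_c\}\cup\bigl\{\min\{2^{-k},\,2r^n_{K,cs}\}\ \big|\ k\ge0,\ z\in K,\ s\in S_{c,k}(z)\bigr\}\Bigr).
\end{equation}
For each $\epsilon>0$, only finitely many of the triples $(k,z,s)$ have $2^{-k}\ge\epsilon$. It follows by induction that every $r^n_{K,c}$ is admissible. Our weight system is
\[d_g=\max_{0\le n\le|g|}r^n_{K(g),1}.\]

Let $u\in F(Y)$ have a factorization (\ref{fact}) in $F(X)$ of cost less than $1/8$. Apply Lemma \ref{picture} to the reduced word $w$ of $u$, whose letters lie in $\ypm$. For an arc $A=\{p<q\}$, put $w_A=w_p\cdots w_q$, and let $J(A)$ be the set of indices which belong to $A$ or to an arc enclosed by $A$. If $j\in J(A)$ belongs to $B$, let $n(A,j)$ be the number of arcs which enclose $B$ and are equal to or enclosed by $A$. For $c\in F(Y)$, put
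\[t(A,c)=\sum_{j\in J(A)}r^{\,n(A,j)}_{K(g_j),c}(x_j,y_j).\]
We prove, by induction on the length of $w_A$ and for all $c\in F(Y)$ at once, that
\begin{equation}\label{claim}
t(A,c)<1\quad\Longrightarrow\quad N(cw_Ac^{-1})\le8\,t(A,c).
\end{equation}

Write $w_A=a\,w_{A_1}\cdots w_{A_l}\,b^{-1}$, where $A_1,\dots,A_l$ are the maximal arcs enclosed by $A$, and possibly $l=0$. Let $t=t(A,c)<1$, and take any $k\ge0$ with $t<2^{-k}$. An index $j$ belonging to $A$ contributes $\sigma_c(x_j,y_j)$ to $t$. Hence every letter $z$ in the trace of $A$, including $a$ and $b$, satisfies $\sigma_c(a,z)<2^{-k}$. Lemma \ref{choice} now gives a single $s\in\ypm$ with
\[\rho_c(a,s)\le2^{-k},\qquad\rho_c(b,s)\le2^{-k},\]
and with $s\in S_{c,k}(z)$ for every $z$ in the trace of $A$.

Let $j\in J(A_i)$, so that $n(A,j)=n(A_i,j)+1$. By part 2 of Lemma \ref{picture}, some letter of the trace of $A$ lies in $K(g_j)$. Therefore (\ref{recursion}) gives
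\[r^{\,n(A,j)}_{K(g_j),c}(x_j,y_j)\ge\min\bigl\{2^{-k},\,2r^{\,n(A_i,j)}_{K(g_j),cs}(x_j,y_j)\bigr\}.\]
The left side is at most $t<2^{-k}$, so the minimum is attained by its second term. The sets $J(A_i)$ are disjoint, and summing over them gives $\sum_it(A_i,cs)\le t/2$. Now
\[cw_Ac^{-1}=(cas^{-1}c^{-1})\cdot\prod_{i=1}^l(cs)w_{A_i}(cs)^{-1}\cdot(csb^{-1}c^{-1}),\]
and the induction hypothesis yields $N(cw_Ac^{-1})\le2\cdot2^{-k}+4t$. The infimum of $2^{-k}$ over the permitted $k$ is at most $2t$. This proves (\ref{claim}).

Finally, $u$ is the product of the $w_A$ as $A$ runs from left to right through the arcs enclosed by no other arc. For these arcs, the sets $J(A)$ are disjoint, and $n(A,j)\le|g_j|$ by part 2 of Lemma \ref{picture}. So $\sum_At(A,1)\le\sum_jd_{g_j}(x_j,y_j)<1/8$, and (\ref{claim}) gives $N(u)<1$.
\end{proof}

\begin{proof}[Proof of part 2]
Let $E$ be the Banach space of Lemma \ref{ramsey}, and let $\mathcal T$ be the set of finite subsets of $E$ with the discrete uniformity. Give $X_0=\mathcal T\times\{0,1\}^E$ the product uniformity. Writing $\chi$ for characteristic functions, put
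\[x_T=(T,0),\qquad y_T=(T,\chi_{E\setminus T}),\qquad Y_0=\{x_T,y_T\mid T\in\mathcal T\}.\]
The uniform sum $X=E\sqcup X_0$ is complete, and $Y=E\sqcup Y_0$ is closed in it. Consider the set
\[Q=\{ax_Ty_T^{-1}a^{-1}\mid a\in E,\ T\in\mathcal T,\ \|a-c\|\ge1\text{ for all }c\in T\}\subseteq F(Y).\]
We show that $1$ lies in the closure of $Q$ in $F(X)$, but not in its closure in $F(Y)$.

Let $V$ be a neighborhood of $1$ in $F(X)$. There is an $\epsilon>0$ such that $ab^{-1}\in V$ for all $a,b\in E$ with $\|a-b\|<\epsilon$. For each $a\in E$ there is a finite set $S(a)\subseteq E$ such that $axy^{-1}a^{-1}\in V$ whenever $x,y\in X_0$ have the same first coordinate and their second coordinates agree on $S(a)$. Take $a,b$ from Lemma \ref{ramsey}, and put $T=S(a)\cap S(b)$ and $z=(T,\chi_{E\setminus S(a)})$. The second coordinate of $z$ agrees with that of $x_T$ on $S(a)$, and with that of $y_T$ on $S(b)$. Hence
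\[ax_Ty_T^{-1}a^{-1}=(ax_Tz^{-1}a^{-1})(ab^{-1})(bzy_T^{-1}b^{-1})(ba^{-1})\in Q\cap V^4.\]
Since $V$ was arbitrary, $1$ is in the closure of $Q$ in $F(X)$.

Next we define a weight system on $Y$. For $g\in F(Y)$, let $d_g(a,b)=\min\{1,\|a-b\|\}$ for $a,b\in E$, and let $d_g(x_T,y_T)=0$ if $K(g)\cap E\subseteq T$. Let all remaining distances between distinct points of $Y$ be $1$. Use the same distances on $Y^{-1}$, and distance $1$ between $Y$ and $Y^{-1}$. The pseudometric $d_g$ vanishes on any two points of $Y_0$ which have the same first coordinate and whose second coordinates agree on the finite set $K(g)\cap E$. So it is admissible.

Suppose $ax_Ty_T^{-1}a^{-1}\in Q$ has a factorization in $F(Y)$ of cost less than $1$, and apply Lemma \ref{picture} to this four-letter word. Every step of a trace costs less than $1$. So the trace starting at $a$ stays in $E$, and all its letters are at distance less than $1$ from $a$. In particular, it does not end at $x_T^{-1}$, and the arcs must be $\{1,4\}$ and $\{2,3\}$.

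The trace of $\{2,3\}$ runs from $x_T$ to $y_T$. Let $j$ be the index of the first step which leaves $x_T$. As this step costs less than $1$, it goes to $y_T$, and $K(g_j)\cap E\subseteq T$. By part 2 of Lemma \ref{picture}, $K(g_j)$ contains a letter $c$ of the trace of $\{1,4\}$. Then $c\in T$ and $\|a-c\|<1$, contrary to the definition of $Q$. By Lemma \ref{weights}, some neighborhood of $1$ in $F(Y)$ misses $Q$. Thus $F(Y)\to F(X)$ is not a topological embedding.
\end{proof}

\end{document}
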